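# Most probable scenarios of stochastic Laplacian growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stochastic Laplacian growth, a history of a planar domain is weighted by the action of a free particle in the Kähler metric of the tau function. We study the least-action problem with both endpoints fixed. Two smooth domains whose squared distance is small compared with their difference in area are joined by a unique most probable history. The same holds near the endpoints of any smooth deterministic trajectory. The minimum is global, and its value is analytic in the endpoints. Growth is essential: an extremal with fixed analytic initial data and small growth rate $q$ stays optimal for a time of exact order $q$, and at $q=0$ no nonconstant smooth geodesic is a minimizer.

## I. Introduction

Laplacian growth moves the boundary of a planar domain $D$ along the gradient of the exterior Green function. Since the work of Mineev-Weinstein, Wiegmann and Zabrodin [1,2] it has been understood as a flow of the dispersionless Toda hierarchy. The area increases, while the harmonic moments $T_k=-(\pi k)^{-1}\int_{\mathbb C\setminus D}z^{-k}d^2z$ stay fixed. Takhtajan [3] proved that the mixed Hessian of the tau function, $g^{k\bar l}=\partial^2\log\tau/\partial T_k\partial\overline{T}_l$, is a Kähler metric on domains of a given area.

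Alekseev and Mineev-Weinstein [4] allowed the moments to fluctuate while the area grows at a constant rate $q$. The thermodynamics of the Dyson gas led them to the weight

$$
\mathcal P\propto\exp\Big\{-\frac{2\beta\Delta t}{\pi\hbar^2}\,\mathcal A\Big\},\qquad 
\mathcal A=\frac\pi2\int_0^T\sum_{k,l>0}g^{k\bar l}\,\dot T_k\dot{\overline T}_l\,dt, \tag{1}
$$

where $\beta$, $\hbar$ and the time step $\Delta t$ are positive parameters. They proposed that geodesics select the most probable scenario between two domains, and raised the role of geodesics as an open problem in Ref. [5]. Later work has treated a single growth step with a free endpoint [6,7], the spectrum of $g^{k\bar l}$ [8], and the gradient structure of the deterministic flow [9]. To our knowledge, (1) has not been shown to have a minimizer with fixed endpoints, except in the trivial case $\mathcal A=0$.

There is reason to doubt that it does. At $q=0$ the action turns out to be the kinetic energy of an ideal fluid with a free surface. Smooth ideal flows in a fixed container minimize their action for short times [10]. For a bounded fluid with a free surface, however, Liu, Pego and Slepčev [11] proved that a smooth motion never minimizes the action between its end shapes, on any time interval, unless it is locally rigid.

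The purpose of this paper is to show that growth removes this obstruction, and to find the scale on which it does so. We take (1) as the definition of the model and prove three results.

1. For $q>0$, every smooth extremal is the unique global minimizer on short time intervals. Competing scenarios may have arbitrarily fine fingers and fjords (Theorem 1).
2. An extremal whose action is large compared with $q$ is not even a local minimizer (Theorem 2).
3. A unique minimizer exists for an explicit open set of pairs of domains, whose boundaries need not be analytic (Theorem 3).

We first rewrite the action as a Dirichlet integral (4) and derive an exact comparison formula (6), which yields the optimal growth equations (8). We then prove the three theorems and compute the resulting transition probability (21)–(23). Open problems are listed at the end.

## II. The growth action

### A. The Kähler metric as a Dirichlet integral

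A *scenario* is a family of Jordan domains $D_t$ whose boundaries form a $C^2$ family of embedded curves and whose area grows at a constant rate $q=2\pi\kappa\ge0$. Speeding up time multiplies $\mathcal A$ and $q$ by the same factor. We therefore set $T=1$ unless stated otherwise, so that $q=|D_1|-|D_0|$.

Let $\Omega_t$ be the exterior of $D_t$. Let $z(w,t)=Rw+c_0+c_1w^{-1}+\cdots$, with $R>0$, map $|w|>1$ conformally onto $\Omega_t$, and put $G=\log|w(z)|$. The normal $n$ points into $\Omega_t$. By solving a Neumann problem, the normal velocity can be written as

$$
v_n=\partial_n(\kappa G+\psi), \tag{2}
$$

where $\psi$ is bounded and harmonic in $\Omega_t$ and is fixed up to a function of time. Deterministic growth corresponds to $\nabla\psi=0$.

On the circle $w=e^{i\theta}$ put $\Psi=\psi\circ z$ and $\Lambda=|\partial_\theta|$. Denote by $\mathcal Sh$ the bounded holomorphic function in $|w|>1$ that has real part $h$ on the circle and is real at infinity. Put $\Pi=\mathcal S\Psi$. Then $v_n\,ds=(\kappa-\Lambda\Psi)\,d\theta$.

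The metric is determined by the identity [2,3]

$$
\sum_{k,l>0}\frac{z^{-k}\bar\zeta^{-l}}{kl}\,g^{k\bar l}=-\log\Big(1-\frac1{w(z)\overline{w(\zeta)}}\Big). \tag{3}
$$

If $w^{-j}=\sum_k\omega_{jk}z^{-k}$, this says $g^{k\bar l}=kl\sum_j\omega_{jk}\bar\omega_{jl}/j$. Since $\pi k\dot T_k=\oint z^{-k}v_n\,ds$, we obtain

$$
\sum_{k,l>0}g^{k\bar l}\dot T_k\dot{\overline T}_l=\sum_{j>0}\frac1j\Big|\frac1\pi\oint w^{-j}v_n\,ds\Big|^2=\frac1\pi\int\Psi\Lambda\Psi\,d\theta .
$$

The rearrangement is valid when only finitely many $\dot T_k$ are nonzero, that is, when $\Psi$ is a trigonometric polynomial. Such velocities are dense, and the right-hand side gives the meaning of the double series in general. Hence

$$
\mathcal A=\frac12\int_0^1dt\int_{\Omega_t}|\nabla\psi|^2 . \tag{4}
$$

We use the Sobolev spaces $H^m$ on the circle and $H^m(\mathcal C)$ on the cylinder $\mathcal C=[0,1]\times S^1$. The mean over the circle is written $\langle h\rangle$. A map $z(w)$ is *$K$-regular* if $\|z\|_{H^3}\le K$ and $|z(w_1)-z(w_2)|\ge|w_1-w_2|/K$ for $|w_1|,|w_2|\ge1$. The letters $c$ and $C$ denote small and large positive constants that depend only on $K$. In particular, they do not depend on $q$ or on the competing scenario.

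### B. Comparison of two scenarios

Consider a scenario with $K$-regular maps and $z,\Psi\in H^4(\mathcal C)\subset C^2$. Continue $z$ and $\Pi-\Pi(\infty)$ into an annulus $1-2\ell<|w|<1$ by a fixed linear reflection that preserves $C^2$. For small $\ell=\ell(K)$, the continued $z$ is still a bi-Lipschitz diffeomorphism. Cutting off in the annulus, we obtain $C^2$ functions on the whole plane:

- $f$ and $f^*$, with $f+if^*=\Pi$ in $\Omega_t$, both constant deep inside $D_t$;
- $u$, equal to $G$ in $\Omega_t$, negative in $D_t$ and constant deep inside it, with $|u|\ge c\min\{1,\operatorname{dist}(\cdot,\partial D_t)\}$.

With $\nabla^\perp=(\partial_y,-\partial_x)$, define

$$
P=-f_t-\tfrac12|\nabla f|^2,\qquad \mathbf X=\nabla f-\nabla^\perp f^* .
$$

The field $\mathbf X$ vanishes in $\Omega_t$ by the Cauchy–Riemann equations.

Let tildes mark any other scenario with the same endpoints. Put

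$$
\nu=1_{\tilde D_t}-1_{D_t},\qquad \mathbf e=\nabla\tilde\psi-\nabla f,\qquad J=\int_{D_t\setminus\tilde D_t}\mathbf X\cdot\nabla\tilde G,
$$

and let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\tilde\Omega_t)$. For every $C^1$ function $\chi$,

$$
\frac d{dt}\int\nu\chi=\int\nu\chi_t+\oint_{\partial\tilde D_t}\chi\tilde v_n\,ds-\oint_{\partial D_t}\chi v_n\,ds . \tag{5}
$$

Take $\chi=f$. Green's formula gives $\oint f\tilde v_n\,ds=qf(\infty)-(\nabla f,\kappa\nabla\tilde G+\nabla\tilde\psi)$. Moreover $(\nabla f,\nabla\tilde G)=J$, because $\nabla^\perp f^*$ is divergence free and $\tilde G$ vanishes on the boundary. Therefore

$$
\frac d{dt}\int\nu f=\int\nu f_t-\kappa J-(\nabla f,\nabla\tilde\psi)+\int_{\Omega_t}|\nabla f|^2 .
$$

Now expand $\|\mathbf e\|^2$, use $\int_{\Omega_t}F-\int_{\tilde\Omega_t}F=\int\nu F$, and integrate in time. Since $\nu=0$ at both ends, we obtain the exact formula

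$$
\tilde{\mathcal A}-\mathcal A=\int_0^1\Big(\tfrac12\|\mathbf e\|^2-\kappa J-\int\nu P\Big)dt . \tag{6}
$$

### C. The optimal growth equations

Displace a smooth scenario along the normal by $s\eta+O(s^2)$. Here $\eta$ vanishes at $t=0,1$, $\oint\eta\,ds=0$, and the second-order term restores the area. Then $\mathbf e=O(s)$ and $J=O(s^2)$, so the first variation of (6) is $-\int dt\oint P\eta\,ds$. It vanishes for all $\eta$ exactly when $P$ is constant along each boundary. Absorbing the constant into $\psi$, we find

$$
\psi_t+\tfrac12|\nabla\psi|^2=0\quad\text{on }\partial D_t. \tag{7}
$$

In conformal variables, (2) and (7) become

$$
\begin{aligned}
\mathcal F_1&\equiv\operatorname{Im}(\bar z_tz_\theta)-\kappa+\Lambda\Psi=0,\\
\mathcal F_2&\equiv\Psi_t-\mathcal B=0,\qquad 
\mathcal B=\operatorname{Re}\frac{\Pi_\theta z_t}{z_\theta}-\frac12\Big|\frac{\Pi_\theta}{z_\theta}\Big|^2 .
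\end{aligned}\tag{8}
$$

An *extremal* is a solution of (8) in $H^4(\mathcal C)$ whose maps are $K$-regular for some $K$. On Laurent series $y$ of the same form as $z$, with real leading coefficient, the map $y\mapsto\operatorname{Im}(\bar yz_\theta)$ has the inverse

$$
\mathcal V_zh=wz_w\,\mathcal S\big(h/|z_\theta|^2\big).
$$

Thus the first equation in (8) is $z_t=\mathcal V_z(\kappa-\Lambda\Psi)$.

Up to a constant, the Lagrangian in (4) equals the regularized kinetic energy of the flow $\nabla(\kappa G+\psi)$ plus $\pi\kappa^2\log R$. So (8) also describes a charged conducting bubble in an ideal fluid. The reduction of such flows to Laplacian growth was found by Zubarev and Zubareva [12].

We will need the linearization of (8) at an arbitrary pair $(z,\Psi)$. Put

$$
p=\frac{z_t}{wz_w},\qquad a=\frac{\kappa}{|z_\theta|^2},\qquad b=\operatorname{Im}p-\frac{\Psi_\theta}{|z_\theta|^2},\qquad\gamma=\frac{\partial_nP}{|z_\theta|},
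$$

$$
\mathcal L\varphi=\varphi_t+a\Lambda\varphi-b\varphi_\theta,\qquad \mathcal L^*\sigma=-\sigma_t+\Lambda(a\sigma)+(b\sigma)_\theta .
$$

Write $\delta z=wz_wY$ and introduce

$$
\sigma=|z_\theta|^2\operatorname{Re}Y,\qquad\varphi=\delta\Psi-\operatorname{Re}(w\Pi_wY).
$$

Then $\sigma\,d\theta=\eta\,ds$, and $\varphi$ is the variation $\delta\psi$ at a fixed point of the plane (Alinhac's good unknown [13]). The linearization is

$$
\begin{aligned}
\delta\mathcal F_1&=\Lambda\varphi-\mathcal L^*\sigma-\delta\kappa+\partial_\theta(\mathcal F_1\operatorname{Im}Y),\\
\delta\mathcal F_2&=\mathcal L\varphi-\gamma\sigma+\mathcal F_1|z_\theta|^{-2}\Lambda\varphi+\operatorname{Im}Y\,\partial_\theta\mathcal F_2 .
\end{aligned}\tag{9}
$$

To verify it, note that $|z_\theta|^2\operatorname{Re}p=\kappa-\Lambda\Psi+\mathcal F_1$ and $w\Pi_w=-\Lambda\Psi-i\Psi_\theta$, and that $\Lambda\operatorname{Re}H=-\partial_\theta\operatorname{Im}H$ for bounded holomorphic $H$. The first line of (9) follows from

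$$
\begin{aligned}
\delta\operatorname{Im}(\bar z_tz_\theta)&=\sigma_t-\partial_\theta\big(\sigma\operatorname{Im}p-|z_\theta|^2\operatorname{Re}p\,\operatorname{Im}Y\big),\\
\Lambda\delta\Psi&=\Lambda\varphi+\partial_\theta\big(\Lambda\Psi\operatorname{Im}Y+\Psi_\theta\operatorname{Re}Y\big).
\end{aligned}
$$

For the second line use $\mathcal F_2=-P\circ z$. Moving the point contributes $-\gamma\sigma+\operatorname{Im}Y\,\partial_\theta\mathcal F_2$. Varying $\psi$ contributes the sum of

$$
\partial_t\delta\psi=\varphi_t+\operatorname{Re}p\,\Lambda\varphi-\operatorname{Im}p\,\varphi_\theta,\qquad
\nabla\psi\cdot\nabla\delta\psi=\frac{\Lambda\Psi\,\Lambda\varphi+\Psi_\theta\varphi_\theta}{|z_\theta|^2}.
$$

## III. Most probable growth

### A. Global optimality

We measure the strength of the fluctuation along an extremal by $\varepsilon=\max_t\|\Pi_\theta\|_{H^2}$.

**Theorem 1.** *Let an extremal have $K$-regular maps, $q>0$ and $\varepsilon^2\le cq$. Then every scenario with the same endpoints satisfies*

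$$
\tilde{\mathcal A}-\mathcal A\ge cq\int_0^1dt\int_{D_t\triangle\tilde D_t}\min\{1,\operatorname{dist}(z,\partial D_t)\}\,d^2z . \tag{10}
$$

*In particular, the extremal is the unique global minimizer.*

For a general duration $T$, the hypothesis reads $\varepsilon^2T\le cq$. Every extremal with $q>0$ therefore satisfies it on short intervals.

The proof adds to (6) the time derivative of a weighted area between the two boundaries. Such functionals come from weak–strong uniqueness theory for interfaces with surface tension [14,15]. Here there is no surface tension, and the Green function supplies the coercivity.

*Proof.* Put

$$
Q=\int\nu u=\int|\nu||u|,\qquad \mathbf m=\nabla\tilde G-\nabla u,\qquad B=u_t+\nabla u\cdot\nabla(\kappa u+f).
$$

The area of a $K$-regular domain is bounded, so $\kappa,\varepsilon\le C$. Equations (8) give $\|z_t\|_{H^2}\le C(\kappa+\varepsilon)$ and $\|\Pi_t\|_{H^2}\le C\varepsilon(\kappa+\varepsilon)$.

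The functions $\mathbf X$, $P$ and $B$ vanish on $\partial D_t$, the last two by (7) and (2). Such a function is bounded by $C|u|$ times the sum of its supremum and its Lipschitz constant. Hence

$$
|\mathbf X|\le C\varepsilon|u|,\qquad|P|\le C\varepsilon(\kappa+\varepsilon)|u|,\qquad|B|\le C|u| . \tag{11}
$$

Since $u$ and $\nabla u$ are bounded in $D_t$, the Cauchy–Schwarz inequality gives

$$
|J|\le C\varepsilon\big(Q^{1/2}\|\mathbf m\|+Q\big). \tag{12}
$$

*Step 1: evolution of $Q$.* Let $M=\oint_{\partial\tilde D_t}u\,\partial_n\tilde G\,ds$ and $I=\int_{\tilde\Omega_t}\tilde G\,\nabla^2u$. Then

$$
\|\mathbf m\|^2=M+I-\int\nu|\nabla u|^2,\qquad M=I+2\pi\log(\tilde R/R). \tag{13}
$$

For the first identity, integrate $|\nabla(\tilde G-u)|^2$ by parts and use

$$
\oint_{\partial\tilde D_t}u\,\partial_nu\,ds=\int_{\tilde D_t}\big(|\nabla u|^2+u\nabla^2u\big),\qquad \int_{\mathbb C} u\nabla^2u=-\int_{D_t}|\nabla u|^2.
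$$

The second identity is Green's formula for the pair $\tilde G,u$.

Next, $\nabla\tilde G$ is orthogonal to $\nabla\tilde\psi$ in $\tilde\Omega_t$, and $\nabla G$ is orthogonal to $\nabla\psi$ in $\Omega_t$. Hence

$$
\oint_{\partial\tilde D_t}u\,\partial_n\tilde\psi\,ds=(\mathbf m,\nabla\tilde\psi)=(\mathbf m,\mathbf e)+J+\int\nu\,\nabla u\cdot\nabla f .
$$

Formula (5) with $\chi=u$ now gives

$$
\dot Q=\kappa\big(\|\mathbf m\|^2-I\big)+(\mathbf m,\mathbf e)+J+\int\nu B . \tag{14}
$$

*Step 2: we claim that*

$$
I\le\tfrac12\|\mathbf m\|^2+CQ. \tag{15}
$$

The area theorem gives $\pi\tilde R^2\ge|\tilde D_t|=|D_t|\ge c$. By (13), then, $I\le\frac12\|\mathbf m\|^2+C$. This proves (15) when $Q$ exceeds any fixed threshold $Q_0(K)>0$.

For $Q\le Q_0$, let $U\subset D_t$ be the image of the annulus $1-2\ell<|w|<1-\ell$. Let $\boldsymbol\zeta$ be the field $\nabla^\perp\arg w$, cut off to zero across $U$. Its divergence is bounded and supported in $\overline U$. The field $\nabla u-\boldsymbol\zeta$ vanishes in $\Omega_t$ and is bounded by $C|u|$. Extending $\tilde G$ by zero, we have

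$$
I=-\int_{D_t\setminus\tilde D_t}(\nabla u-\boldsymbol\zeta)\cdot\nabla\tilde G+\int_U\tilde G\,\nabla\cdot\boldsymbol\zeta .
$$

As in (12), the first term is at most $C(Q^{1/2}\|\mathbf m\|+Q)$.

For the second term, $|u|\ge c$ on $U$, so $|U\setminus\tilde D_t|\le CQ$. If $Q_0$ is small, $\tilde G$ vanishes on at least half of $U$. The Poincaré inequality on the annulus then gives

$$
\int_U\tilde G\le CQ^{1/2}\|\nabla\tilde G\|_{L^2(U)}\le CQ^{1/2}\big(\|\mathbf m\|+Q^{1/2}\big).
$$

Young's inequality completes the proof of (15).

*Step 3: conclusion.* Let $0<\lambda(t)\le\frac12$. Since $Q(0)=Q(1)=0$, we may add $d(\kappa\lambda Q)/dt$ to the integrand of (6). By (14), the integrand becomes

$$
\tfrac12\|\mathbf e\|^2+\lambda\kappa(\mathbf m,\mathbf e)+\lambda\kappa^2\big(\|\mathbf m\|^2-I\big)-(1-\lambda)\kappa J+\int\nu(\lambda\kappa B-P)+\kappa\dot\lambda Q .
$$

The first two terms sum to at least $-\frac14\lambda\kappa^2\|\mathbf m\|^2$. By (15), the third is at least $\frac12\lambda\kappa^2\|\mathbf m\|^2-C\lambda\kappa Q$. By (12),

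$$
\kappa|J|\le\tfrac14\lambda\kappa^2\|\mathbf m\|^2+C(\varepsilon^2/\lambda+\varepsilon\kappa)Q.
$$

The terms in $\|\mathbf m\|^2$ cancel. Using (11) and $\varepsilon\kappa\le\varepsilon^2/\lambda+\lambda\kappa^2$, we find a constant $C_1(K)$ such that

$$
\tilde{\mathcal A}-\mathcal A\ge\int_0^1\big[\kappa(\dot\lambda-C_1\lambda)-C_1\varepsilon^2/\lambda\big]\,Q\,dt .
$$

Choose $\lambda=\frac12e^{(C_1+1)(t-1)}$. The bracket equals $\kappa\lambda-C_1\varepsilon^2/\lambda$, which is at least $\kappa\lambda(0)/2$ when $\varepsilon^2/\kappa$ is small enough. This proves (10). ∎

### B. Loss of optimality

**Theorem 2.** *Let a smooth extremal have $K$-regular maps, $q\ge0$ and $\varepsilon\le K$. If $\mathcal A>Cq$, then there are arbitrarily small smooth perturbations with the same endpoints and smaller action. In particular, two distinct domains of equal area are never joined by a smooth minimizer.*

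At $q=0$ this is an exterior counterpart of the result of Ref. [11], with competitors that remain Jordan domains. The high-frequency mechanism is familiar from the geometry of water waves [16].

*Proof.* Consider a variation as in Sec. II C. The field $\mathbf X$ is $C^1$ and vanishes in $\Omega_t$, so $J=o(s^2)$. Formulas (6) and (9) give

$$
\tilde{\mathcal A}-\mathcal A=\frac{s^2}2\int_{\mathcal C}\big(\varphi\Lambda\varphi-\gamma\sigma^2\big)+o(s^2),\qquad\Lambda\varphi=\mathcal L^*\sigma . \tag{16}
$$

We first bound $\gamma$ from below. The function $F=\Pi_w/z_w$ is holomorphic and vanishes at infinity. By (7), $2P$ is the harmonic extension of $|F|^2$ from the boundary, minus $|F|^2$. The kernel of $\Lambda$ then gives a formula of Wu's type [17]:

$$
|z_\theta|^2\gamma=\frac1{2\pi}\int\frac{|F(\theta)-F(\theta')|^2}{|e^{i\theta}-e^{i\theta'}|^2}\,d\theta'\ge\frac1{8\pi}\int|F|^2d\theta' .
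$$

Hence $\gamma\ge cE(t)$, where $E=\int_{\Omega_t}|\nabla\psi|^2$. Differentiating $E$ and using (2) and (7), we find

$$
\dot E=-\kappa\oint|\nabla\psi|^2\,\partial_nG\,ds .
$$

Thus $|\dot E|\le C\kappa$, and $\gamma\ge c\mathcal A-C\kappa$ throughout $\mathcal C$.

Now solve $\Theta_t=b\Theta_\theta$ with $\Theta(\theta,0)=\theta$. Since $\|b\|_{H^2}\le C$, we have $c\le\Theta_\theta\le C$ and $\|\Theta_{\theta\theta}\|_{L^2}\le C$. Fix a nonzero smooth function $\chi(t)$ with compact support in $(0,1)$. For an integer $j\ge1$ take

$$
\sigma=\chi\sigma_j,\qquad \sigma_j=j^{-1}\partial_\theta\sin j\Theta .
$$

Then $\langle\sigma\rangle=0$ and $\mathcal L^*\sigma=-\dot\chi\sigma_j+\chi\Lambda(a\sigma_j)$. Interpolation between $L^2$ and $H^1$ gives

$$
\|\Lambda^{-1/2}\sigma_j\|_{L^2}^2\le C/j,\qquad\|\Lambda^{1/2}(a\sigma_j)\|_{L^2}^2\le C\kappa^2j,
$$

while $c\le\|\sigma_j\|_{L^2}^2\le C$. The integral in (16) is therefore at most

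$$
C\big(j^{-1}+\kappa^2j+\kappa\big)-c\mathcal A .
$$

For $\kappa>0$ choose $j=\lceil1/\kappa\rceil$, and for $\kappa=0$ choose $j$ large. The bound is negative once $\mathcal A>Cq$.

Finally, a smooth minimizer is an extremal and satisfies the hypotheses for some $K$. At $q=0$ it must have $\mathcal A=0$, so it does not move. ∎

The two theorems match in order. Fix analytic initial data $(z,\Psi)$ with $\Psi$ nonconstant, and let $0<q\le1$. Use the norms $\sum(1+|k|)|c_k|e^{\rho|k|}$ on Fourier coefficients. The system $z_t=\mathcal V_z(\kappa-\Lambda\Psi)$, $\Psi_t=\mathcal B$ is locally Lipschitz from width $\rho$ to width $\rho'<\rho$, with constant $O((\rho-\rho')^{-1})$. Under this condition the abstract Cauchy–Kovalevskaya theorem [18] gives an extremal on an interval $[0,T_0]$ independent of $q$.

For small $q$, its action on $[0,T]$ is comparable to $T$. It is therefore the unique global minimizer for $T\le c'q$, and not a local minimizer for $C'q\le T\le T_0$. The constants $c',C'$ depend only on the initial data.

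### C. The linear two-point problem

To construct extremals we must invert (9), keeping track of the dependence on $\kappa$. Fix an integer $r_0$ large enough for the commutator estimates below.

**Lemma 1.** *Let $0<\kappa\le K$ and $a/\kappa\ge1/K$. Let $a/\kappa$, $b$ and $\gamma$ be bounded by $K$ in $H^{r_0-2}(\mathcal C)$, and suppose $|\gamma|\le c\kappa$. For $F_1,F_2\in H^3(\mathcal C)$ and prescribed $\sigma(0),\sigma(1)\in H^{7/2}$, the problem*

$$
\Lambda\varphi-\mathcal L^*\sigma-\mu=F_1,\qquad\mathcal L\varphi-\gamma\sigma=F_2,\qquad\langle\varphi(0)\rangle=0 \tag{17}
$$

*has a unique solution with $\sigma,\varphi\in H^4(\mathcal C)$ and $\mu\in\mathbb R$. Its norm is at most $C\kappa^{-N}$ times the norm of the data, where $N$ is an absolute positive integer.*

*Proof.* We begin with the a priori bound. Subtract an extension of the boundary data, so that $\sigma(0)=\sigma(1)=0$. The mean of the first equation, $\langle\sigma\rangle_t-\mu=\langle F_1\rangle$, determines $\mu$ and $\langle\sigma\rangle$. After subtracting these as well, we may assume $\mu=0$ and $\langle F_1\rangle=0$.

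Put $\mathcal E=\int_{\mathcal C}\varphi\Lambda\varphi$. Multiplying the first equation by $\varphi$ and using the second gives

$$
\mathcal E=\int_{\mathcal C}\big(\gamma\sigma^2+\sigma F_2+\varphi F_1\big).
$$

Multiplying the first equation by $a\sigma$ instead gives

$$
-\frac d{dt}\int a\sigma^2d\theta\le C\int\big(a\sigma^2+\varphi\Lambda\varphi+F_1^2\big)d\theta .
$$

By Gronwall's inequality from $t=1$, $\kappa\int_{\mathcal C}\sigma^2\le C(\mathcal E+\int_{\mathcal C}F_1^2)$. Since $|\gamma|\le c\kappa$, these relations yield

$$
\mathcal E+\kappa\int_{\mathcal C}\sigma^2\le C\kappa^{-1}\int_{\mathcal C}(F_1^2+F_2^2).
$$

The mean of the second equation then controls $\langle\varphi\rangle$. This bounds $\sigma$ and $\varphi$ in $L^2(\mathcal C)$.

For $1\le m\le4$, the commutators of $a$ and $b$ with $(1+\Lambda)^{m-1/2}$ gain one derivative. The usual energy estimate therefore reads, for any function $y$,

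$$
\frac d{dt}\|y\|_{H^{m-1/2}}^2+c\kappa\|y\|_{H^m}^2\le C\|y\|_{H^{m-1/2}}^2+C\kappa^{-1}\|\mathcal Ly\|_{H^{m-1}}^2 .
$$

Recovering time derivatives from the definition of $\mathcal L$, we get

$$
\|y\|_{H^m(\mathcal C)}\le C\kappa^{-1}\big(\|\mathcal Ly\|_{H^{m-1}(\mathcal C)}+\|y(0)\|_{H^{m-1/2}}\big). \tag{18}
$$

The same estimate holds for $\mathcal L^*$, with $y(1)$ in place of $y(0)$.

The initial value of $\varphi$ is not prescribed. To control it, take $y=\sigma-\varphi/2a$. Equations (17) give

$$
\mathcal L^*y=-F_1+\frac{F_2+\gamma\sigma}{2a}+\Big[\partial_t\frac1{2a}-\partial_\theta\frac b{2a}\Big]\varphi , \tag{19}
$$

which contains no derivatives of the unknowns.

Suppose $\sigma$ and $\varphi$ are bounded in $H^{m-1}(\mathcal C)$. The backward estimate and (19) bound $(1-t)y$ in $H^m(\mathcal C)$, and hence $\varphi(0)=-2a\,y(0)$ in $H^{m-1/2}$. Then (18) bounds $\varphi$ in $H^m(\mathcal C)$, and the backward estimate bounds $\sigma$. Each step costs a fixed power of $\kappa$, so four steps prove the a priori bound.

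This bound is uniform along the straight path from $(a,b,\gamma)$ to $(\kappa,0,0)$. For the latter coefficients, each Fourier mode is a finite-dimensional two-point problem, for which uniqueness implies solvability. The range is thus dense, and the bound makes it closed. The method of continuity gives solvability for the original coefficients. ∎

**Lemma 2.** *Let $z,\Psi$ be bounded by $K$ in $H^{r_0}(\mathcal C)$, with $K$-regular maps, $\langle\Psi(0)\rangle=0$, $0<\kappa\le K$ and $|\gamma|\le c\kappa$. Suppose that two conformal maps $z_0,z_1$ satisfy*

$$
\varrho\equiv\|(\mathcal F_1,\mathcal F_2)\|_{H^4(\mathcal C)}+\|z(0)-z_0\|_{H^{7/2}}+\|z(1)-z_1\|_{H^{7/2}}\le c\kappa^{2N}.
$$

*Then an extremal joins $z_0$ to $z_1$. It lies within $C\kappa^{-N}\varrho$ of $(z,\Psi)$ in $H^4(\mathcal C)$ and depends analytically on $z_0,z_1$.*

*Proof.* Consider the map $(z,\Psi,\kappa)\mapsto(\mathcal F_1,\mathcal F_2,z(0),z(1))$, restricted to $\langle\Psi(0)\rangle=0$. Since $H^3(\mathcal C)$ is an algebra, this map is analytic from $H^4(\mathcal C)^2\times\mathbb R$ to $H^3(\mathcal C)^2\times(H^{7/2})^2$. Its second derivative is bounded by $C$ on a ball of radius $c$.

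The change of unknowns $(\delta z,\delta\Psi)\mapsto(\sigma,\varphi)$ is a bounded isomorphism. By (9), the derivative of the map is then the operator of Lemma 1 plus a term of norm at most $C\varrho$. Its inverse has norm at most $C\kappa^{-N}$.

Because $\kappa^{-2N}\varrho$ is small, the contraction proof of the inverse function theorem applies and gives the stated solution. The new maps are $C^1$-close to the old ones, so they are univalent and $2K$-regular. ∎

### D. Existence and the transition probability

Let $z_0,z_1$ be the conformal maps of the end domains $D_0,D_1$.

**Theorem 3.** *There is an absolute integer $r$ such that $D_0$ and $D_1$ are joined by a unique global minimizer of (1) in each of the following cases.*

*(a) The map $z_0$ is $K$-regular, $\|z_0\|_{H^r}\le K$, and*

$$
0<\|z_1-z_0\|_{H^r}^2\le c\,\big(|D_1|-|D_0|\big). \tag{20}
$$

*(b) The maps $z_0,z_1$ are sufficiently close in $H^{7/2}$ to the endpoints of a given smooth solution $D_t^*$ of deterministic Laplacian growth with positive rate.*

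*The minimizer is an extremal, and its action $S(D_0,D_1)$ is a real-analytic function of $z_0,z_1$.*

*Proof.* In case (b), apply Lemma 2 to the deterministic solution, for which $\Psi=\gamma=\mathcal F_1=\mathcal F_2=0$. The resulting extremal has $\varepsilon\to0$ as its endpoints approach $D_0^*,D_1^*$, while $q$ stays bounded away from zero. Theorem 1 applies.

In case (a), put $\delta=\|z_1-z_0\|_{H^r}$ and $2\pi\kappa=|D_1|-|D_0|$. Since $\kappa\le C\delta(1+\delta)$, condition (20) makes $\delta$ small. We construct an approximate extremal.

For any path $z$, put $h=\operatorname{Im}(\bar z_tz_\theta)$ and define $\Psi$, up to its mean, by $\Lambda\Psi=\langle h\rangle-h$. Equations (8) reduce to $h_t=-\Lambda\mathcal B$, that is,

$$
z_{tt}=\Gamma(z)\equiv-\mathcal V_z\big[\operatorname{Im}(\bar z_tz_{t\theta})+\Lambda\mathcal B\big].
$$

The operator $\Gamma$ is quadratic in $z_t$ and maps $H^{m+2}(\mathcal C)$ smoothly into $H^m(\mathcal C)$ for $m\ge2$. On paths near $z_0$ with velocity $O(\delta)$ in $H^{m+1}(\mathcal C)$, it has size $O(\delta^2)$ and Lipschitz constant $O(\delta)$.

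Start from $z^{(0)}=(1-t)z_0+tz_1$, and solve $z^{(j+1)}_{tt}=\Gamma(z^{(j)})$ with boundary values $z_0,z_1$. By induction,

$$
\|z^{(j+1)}-z^{(j)}\|_{H^{r-2j-2}(\mathcal C)}+\|z^{(j)}_{tt}-\Gamma(z^{(j)})\|_{H^{r-2j-2}(\mathcal C)}\le C\delta^{j+2}.
$$

Take $r=r_0+8N+2$ and $z=z^{(4N)}$. Fix the mean of $\Psi$ by $\langle\mathcal F_2\rangle=0$ and $\langle\Psi(0)\rangle=0$.

The function $h_t+\Lambda\mathcal B$ is $O(\delta^{4N+2})$ in $H^{r_0}(\mathcal C)$. Its mean over the circle is $\langle h\rangle_t$, and the time average of $\langle h\rangle$ is $\kappa$. Its remaining part is $-\Lambda\mathcal F_2$. Hence both $\mathcal F_1=\langle h\rangle-\kappa$ and $\mathcal F_2$ are $O(\delta^{4N+2})$.

Furthermore, $z_t$ and $\Psi_\theta$ are $O(\delta)$, and $\Psi_t=O(\delta^2)$. Therefore $\gamma=O(\delta^2)$.

By (20), $\delta^2/\kappa$ is as small as we wish, so all hypotheses of Lemma 2 hold. The lemma gives an extremal within $O(\delta^2)$ of this path. It has $\varepsilon\le C\delta$, and Theorem 1 applies by (20).

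In both cases, analyticity of $S=\frac12\int_{\mathcal C}\Psi\Lambda\Psi$ follows from Lemma 2 and uniqueness. ∎

The square in (20) is the natural threshold. In the example following Theorem 2, $\delta$ is comparable to $T$ and the area increment is $qT$. That extremal loses optimality when $\delta^2$ exceeds a constant multiple of the area increment.

The largest weight of a transition from $D_0$ to $D_1$ is now

$$
\max\mathcal P\propto\exp\Big\{-\frac{2\beta\Delta t}{\pi\hbar^2}\,S(D_0,D_1)\Big\}. \tag{21}
$$

Let $\Delta T_k$ denote the increments of the moments, linearized in the displacement of the boundaries. In case (a), $h=\operatorname{Im}\big(\overline{(z_1-z_0)}\,\partial_\theta z_0\big)+O(\delta^2)$, and so

$$
S=\frac\pi2\sum_{k,l>0}g^{k\bar l}\Delta T_k\Delta\overline T_l+O(\delta^3).
$$

The one-step Gaussian law of Ref. [4] is thus the leading term of (21).

Case (b) gives the Gaussian law over a finite time. Linearizing at $\Psi=0$, the equation $\mathcal L\varphi=0$ says that $\delta\psi$ is independent of time. Let $\chi$ be a time-independent harmonic function in $\Omega_0^*$ that vanishes at infinity, and let $\eta_0,\eta_1$ be the normal displacements of the two end boundaries. Pairing the first equation of (9) with $\chi$ gives

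$$
L(\chi)\equiv\oint_{\partial D_0^*}\chi\eta_0\,ds-\oint_{\partial D_1^*}\chi\eta_1\,ds=\int_0^1dt\int_{\Omega_t^*}\nabla\chi\cdot\nabla\delta\psi .
$$

Consequently, up to terms cubic in the displacements,

$$
S=\max_\chi\Big\{L(\chi)-\frac12\int_0^1dt\int_{\Omega_t^*}|\nabla\chi|^2\Big\}. \tag{22}
$$

For growing concentric disks, $R(t)^2=R_0^2+2\kappa t$, the functions $z^{-k}$ diagonalize (22). To the same order,

$$
S=\frac\pi2\sum_{k>0}\frac{k\,|\Delta T_k|^2}{\int_0^1(R_0^2+2\kappa t)^{-k}\,dt}. \tag{23}
$$

## IV. Conclusion and discussion

The Kähler action selects a unique growth scenario for all pairs of domains in Theorem 3. It does so because the area increases, since at fixed area no nonconstant smooth geodesic is a minimizer.

The proof of Theorem 2 shows the mechanism. A ripple of wave number $j$ has a kinetic cost of order $1/j$ and lowers the action through the term $\gamma\sigma^2$, so at $q=0$ fine ripples always win. For $q>0$ they also cost $q^2j$, because the growth amplifies them and this amplification must be undone before the final time. Theorem 1 shows that this penalty also excludes all competitors far from the extremal.

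Three questions remain open. First, our results concern the exponent in (1): we have not constructed a path measure or derived (1) as a large deviation rate for the Dyson gas. Second, we have found the order of the time at which optimality is lost, but not its constant. Third, for distant endpoints we do not know whether a minimizer exists, or whether minimizing sequences develop arbitrarily fine fingers as the droplet sprays of Ref. [11] suggest.
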